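\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Finding cospectral mates: hardness and the limits of switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that it is coNP-hard to decide whether a graph is determined by its spectrum, already for connected regular graphs, and that recognising characteristic polynomials of graphs is NP-complete. We also show that Godsil-McKay switching on four vertices accounts for almost all graphs that have a cospectral mate by any switching on at most $(1-\varepsilon)n$ of their $n$ vertices.
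\end{abstract}

\section{Introduction}

Van Dam and Haemers \cite{vDH} asked which graphs are determined by their spectrum, and Haemers conjectures that almost all of them are. The conjecture is open. Koval and Kwan \cite{KK} found exponentially many such graphs, and Xiang \cite{Xiang} recently proved the variant in which the spectrum of the complement is also given. For an individual graph, arithmetic criteria and algorithms \cite{VanWerde,Wang,WangWang} can sometimes rule out certain kinds of cospectral mates, but no efficient general test is known.

When mates exist, they are usually constructed by \emph{switching}. The best known methods are those of Godsil and McKay (GM) \cite{GM} and of Wang, Qiu and Hu (WQH) \cite{WQH}. The list keeps growing, and Ihringer and Simoens \cite{IS} showed how to obtain such methods from any $(r,\lambda)$-design. This raises two questions. Can criteria and switching methods ever settle the problem efficiently for all graphs? And can a new switching method produce substantially more cospectral graphs than the oldest one?

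Our main theorem says that cospectral classes are as complicated as the solution sets of arbitrary Boolean circuits.

\begin{theorem}[Universality]\label{thm:main}
There is a polynomial-time algorithm that assigns a monic polynomial $f_F\in\ZZ[x]$ to every Boolean circuit $F$, and a connected regular graph $\Gamma_{F,\sigma}$ to every satisfying assignment $\sigma$ of $F$, such that:
\begin{enumerate}[(i)]
\item Every $\Gamma_{F,\sigma}$ has characteristic polynomial $f_F$.
\item Every graph with characteristic polynomial $f_F$ is isomorphic to $\Gamma_{F,\sigma}$ for exactly one $\sigma$.
\end{enumerate}
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, this answers the first question in the negative.

\begin{corollary}\label{cor:hard}
\begin{enumerate}[(i)]
\item It is NP-complete to decide whether a given polynomial is the characteristic polynomial of a graph.
\item It is coNP-hard to decide whether a given graph is determined by its spectrum.
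\item It is \#P-hard to count the cospectral mates of a given graph up to isomorphism.
\end{enumerate}
Parts (ii) and (iii) hold for connected regular graphs. They also hold for the Laplacian spectrum, the signless Laplacian spectrum and $\mathbb{R}$-cospectrality.
\end{corollary}

\begin{remark}
\begin{enumerate}[(1)]
\item Unless $\mathrm{NP}=\mathrm{coNP}$, no sufficient condition with polynomial-time verifiable certificates covers all graphs that are determined by their spectrum. Unless $\mathrm{P}=\mathrm{NP}$, no family of switching methods that can be searched in polynomial time finds a mate whenever there is one.
\item Part (ii) is close to best possible. A mate can be guessed, and non-isomorphism has an Arthur-Merlin protocol, so the problem lies in coAM.
\item These are worst-case statements, so they are compatible with Haemers' conjecture.
\end{enumerate}
\end{remark}

We now turn to the second question. Let $A$ be the adjacency matrix of a graph $\Gamma$. A \emph{switching of size $s$} replaces $A$, for some ordering of the vertices, by an adjacency matrix
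\[Q^TAQ,\qquad Q=\begin{pmatrix}R&O\\O&I\end{pmatrix},\]
where $R$ is a real orthogonal matrix of order $s$. We allow $R$ to depend on $\Gamma$ and to be irrational. A \emph{GM$_4$ set} is a set $S$ of four vertices that induces a regular subgraph, such that every other vertex has an even number of neighbours in $S$. Switching on $S$ with $R=\frac12J-I$ gives a graph $\Gamma^S$. Let $g_n$ be the number of graphs on $n$ vertices up to isomorphism.

\begin{theorem}[Typical switching]\label{thm:switch}
Fix $0<\varepsilon<1$. All but $O(ng_{n-1})$ of the graphs $\Gamma$ on $n$ vertices have the following property.
\begin{quote}
If $Q$ is an orthogonal matrix with at least $\varepsilon n$ integral rows, and $Q^TAQ$ is the adjacency matrix of a graph $\Gamma'\not\cong\Gamma$, then $\Gamma$ has exactly one GM$_4$ set $S$, and $\Gamma'\cong\Gamma^S$.
\end{quote}
The number of graphs on $n$ vertices that have a cospectral mate by some switching of size at most $(1-\varepsilon)n$ is
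\[\left(\tfrac1{24}+o(1)\right)n^3g_{n-1}.\]
\end{theorem}

The lower bound in this count goes back to Godsil and McKay \cite{GM} and Haemers and Spence \cite{HS}, who used GM$_4$ sets. Theorem~\ref{thm:switch} shows that all switching methods together, including those not yet discovered, do not even improve its constant, as long as they leave a positive proportion of the vertices outside the switching set.

We know of no earlier hardness result for the problems in Corollary~\ref{cor:hard}. The closest are the NP-hardness of the inverse eigenvalue problem for nonnegative real matrices \cite{BC} and the existence of NP-hard graph properties that are characterised by the spectrum \cite{EH}. As for Theorem~\ref{thm:switch}, Abiad, van de Berg and Simoens \cite{ABS} count asymptotically the graphs to which one fixed method applies. The results of \cite{WZ,Xiang,Zhao} show that the proportion of graphs with a mate of fixed level, an $\mathbb{R}$-cospectral mate, or a mate of small height tends to zero. Here we find the asymptotic value of such a proportion, which is of order $n^42^{-n}$.

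Section~\ref{sec:prelim} collects standard facts. Theorem~\ref{thm:main} and Corollary~\ref{cor:hard} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:switch} in Section~\ref{sec:random}. Section~\ref{sec:appl} contains applications. In particular, it extends Theorem~\ref{thm:switch} to GM- and WQH-switchings of unrestricted size.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{cospectral mate} of $\Gamma$ is a non-isomorphic graph with the same characteristic polynomial $\phi(\Gamma)$. Two graphs are \emph{$\mathbb{R}$-cospectral} if they are cospectral and have cospectral complements. We write $A_C$ for the principal submatrix of $A$ on a vertex set $C$. The \emph{level} of a rational matrix $Q$ is the least positive integer $\ell$ for which $\ell Q$ is integral.

We use the following facts, see for instance \cite{BH,vDH}.
\begin{itemize}
\item A graph with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ is regular if and only if $\sum\lambda_i^2=n\lambda_1$. In that case the multiplicity of $\lambda_1$ is the number of components, and the complement has eigenvalues $n-1-\lambda_1$ and $-1-\lambda_i$ for $i\geq2$.
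\item Regularity is also determined by the Laplacian and the signless Laplacian spectrum. Hence a regular graph has the same mates for all the notions in Corollary~\ref{cor:hard}.
\item The spectrum of a disjoint union of cycles determines their lengths. Indeed, its largest eigenvalue below $2$ is $2\cos(2\pi/a)$, where $a$ is the greatest length, and we can remove that cycle and repeat.
\end{itemize}

By the classical estimate of P\'olya and Oberschelp \cite[Section~9.1]{HP},
\[g_n=\left(1+O(n^22^{-n})\right)2^{\binom n2}/n!.\]
So if a uniformly random labelled graph has an isomorphism-invariant property with probability $p$, then the number of unlabelled graphs with that property is
\begin{equation}\label{eq:unlabelled}
\left(p+O(n^22^{-n})\right)2^{\binom n2}/n!.
\end{equation}
To see this, note that each isomorphism type with the property contributes $1-1/|\mathrm{Aut}(\Gamma)|$ to the error. Over all types, these nonnegative terms add up to $g_n-2^{\binom n2}/n!$. Note also that $g_n\sim2^{n-1}g_{n-1}/n$.

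\section{Proof of the main theorem}\label{sec:main}

Let $m\geq2$ and $b\geq19$ be integers and put $n=mb$. Let $L$ be a multiset of at least $m$ integers, each at least $3$, with sum $n$. A \emph{packing} of $L$ is a partition of $L$ into $m$ multisets with sum $b$. The parts are unordered and equal numbers are not distinguished.

For a packing $\cP$, take a cycle $C_a$ for every $a\in L$, and make two vertices adjacent whenever their cycles belong to different parts. Call the result $\Gamma(\cP)$. This graph is connected and regular of degree $n-b+2$. Whether or not a packing exists, define the polynomial
\[f_{L,b}=\frac{(x-n+b-2)(x+b-2)^{m-1}}{(x-2)^m}\prod_{a\in L}\phi(C_a).\]

\begin{lemma}\label{lem:rigid}
The map $\cP\mapsto\Gamma(\cP)$ is a bijection from the packings of $L$ to the isomorphism types of graphs with characteristic polynomial $f_{L,b}$.
\end{lemma}
\begin{proof}
On vectors that sum to zero on every part, the adjacency matrix of $\Gamma(\cP)$ acts like that of the union of the cycles. On vectors that are constant on every part, it acts as $2I_m+b(J_m-I_m)$. Hence $\phi(\Gamma(\cP))=f_{L,b}$. The parts are the components of the complement of $\Gamma(\cP)$, so the graph determines $\cP$.

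Now let $\Gamma$ be any graph with $\phi(\Gamma)=f_{L,b}$. Its largest eigenvalue is $n-b+2$, and the sum of the squares of its eigenvalues is
\[(n-b+2)^2+(m-1)(b-2)^2+2n-4m=n(n-b+2).\]
So $\Gamma$ is regular. Its complement has degree $b-3$, this eigenvalue has multiplicity $m$, and all its other eigenvalues lie in $[-3,1]$. In particular, the complement has $m$ components.

Consider a component with $v$ vertices, and let $\Delta$ be the subgraph of $\Gamma$ induced on it. Then $\Delta$ is regular of degree $d=v-b+2$, and its other $v-1$ eigenvalues $\mu$ lie in $[-2,2]$. Thus
\[d(b-2)=vd-d^2=\sum\mu^2\leq4(v-1)=4(d+b-3).\]
As $b\geq19$, this gives $d\leq4$. Every vertex of $\Delta$ starts at least $2d^2-d$ closed walks of length four, so
\[v(2d^2-d)-d^4\leq\sum\mu^4\leq4\sum\mu^2=4(vd-d^2).\]
For $d\in\{3,4\}$ this gives $v\leq16$, contradicting $v>b$. Therefore $d\leq2$.

The $m$ values of $d$ add up to $n-mb+2m=2m$, so all of them equal $2$. Hence $\Gamma=\Gamma(\cP)$ for a packing $\cP$ of some multiset $L'$. From $f_{L',b}=f_{L,b}$ we get $\prod_{a\in L'}\phi(C_a)=\prod_{a\in L}\phi(C_a)$, so $L'=L$.
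\end{proof}

It remains to encode a circuit as a packing problem without changing the number of solutions. The third step below adapts the reduction of Garey and Johnson to \textsc{4-Partition} \cite[Section~4.2]{GJ}.

\begin{lemma}\label{lem:packing}
Given a circuit $F$, one can construct $L$, $m$ and $b$ as above in polynomial time, with $mb$ polynomially bounded in the size of $F$. There is a bijection, computable in polynomial time, from the satisfying assignments of $F$ to the packings of $L$.
\end{lemma}
\begin{proof}
We may assume that $F$ consists of NAND gates. All unknowns below take values in $\{0,1\}$, and $\bar y=1-y$.

\emph{Step 1.} Take an unknown for every input and every gate, and an auxiliary unknown for every gate. For every input $y$, impose $y+\bar y=1$. For a gate $z$ with arguments $y_1,y_2$ and auxiliary unknown $u$, impose
\[y_1+y_2+z+z+\bar u=3.\]
Given $y_1$ and $y_2$, this equation has a unique solution, and in it $z=1-y_1y_2$. Finally, impose that the output equals $1$. The solutions of this system correspond bijectively to the satisfying assignments. Each equation says that a sum of literals has a given value. Let $N$ be the total number of occurrences of literals.

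\emph{Step 2.} For every occurrence $o$, take two new unknowns $p_o$ and $q_o$. Order the occurrences of each old unknown cyclically, and let $o'$ be the successor of $o$. Impose three types of equations.
\begin{enumerate}
\item $p_o+q_o=1$ for every $o$.
\item $q_o+p_{o'}=1$ for every $o$.
\item Two equations for each old equation with $\ell$ literals and right-hand side $c$. The first is the old equation, with each occurrence $o$ replaced by $p_o$ if it is positive and by $q_o$ if it is negated. The second uses the other unknown of each pair and has right-hand side $\ell-c$.
\end{enumerate}
The new solutions correspond bijectively to the old ones. Each of the $2N$ new unknowns lies in exactly one equation of each type, and no two lie in the same three equations. For each type, the right-hand sides add up to $N$.

\emph{Step 3.} Number the equations of each type by distinct integers in $\{1,\dots,2N\}$. Put $(w_1,w_2,w_3)=(1,1,-2)$, and form the following multiset of vectors in $\ZZ^3\times\ZZ^3\times\ZZ$.
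\begin{itemize}
\item For an unknown in the equations $i_1,i_2,i_3$ of types $1,2,3$, take the vector $(-i_1,-i_2,-i_3;\,-1,-1,-1;\,0)$.
\item For equation $i$ of type $j$, with $\ell$ unknowns and right-hand side $c$, take $c$ copies of the \emph{marked} vector $(ie_j;\,e_j;\,w_j)$ and $\ell-c$ copies of the \emph{unmarked} vector $(ie_j;\,e_j;\,0)$.
\end{itemize}
These $8N$ vectors add up to zero.

Suppose that four of them add up to zero. By the middle block, they are the vector of one unknown and one equation vector of each type. By the first block, the equations are the three that contain the unknown. By the last coordinate, the three equation vectors are all marked or all unmarked. Conversely, any such four vectors add up to zero. Give an unknown the value $1$ if its quadruple is marked. This is a bijection from the partitions into zero-sum quadruples to the solutions of the system in Step~2.

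Finally, let $\rho=8N+1$, $m=2N$ and $b=12\rho^7$. Obtain $L$ by replacing each vector $y$ by the integer
\[3\rho^7+\sum_{j=1}^7y_j\rho^{j-1}.\]
Since $|y_j|\leq2N$, distinct vectors give distinct integers, and each of these differs from $3\rho^7$ by less than $\rho^7/4$. So every part of a packing has four members. The coordinates of a sum of four vectors are less than $\rho$ in absolute value. Hence four of the integers have sum $b$ exactly when their vectors have sum zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ and $b$ from Lemma~\ref{lem:packing}. Put $f_F=f_{L,b}$, and put $\Gamma_{F,\sigma}=\Gamma(\cP)$ for the packing $\cP$ that corresponds to $\sigma$. Both can be computed in polynomial time, because $n=mb$ is polynomially bounded. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
The problem in (i) is in NP, with the graph as a certificate. It is NP-hard because $f_F$ is the characteristic polynomial of a graph if and only if $F$ is satisfiable.

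For (ii) and (iii), add an input $z$ to $F$ and consider
\[F'(y,z)=\bigl(z\wedge F(y)\bigr)\vee\bigl(\neg z\wedge(y=0)\bigr).\]
The zero assignment satisfies $F'$, so we can construct $\Gamma_{F',0}$. Up to isomorphism, its mates correspond to the satisfying assignments of $F$. This graph is connected and regular, so the last claims follow from Section~\ref{sec:prelim}.
\end{proof}

\section{Switching in random graphs}\label{sec:random}

In this section, $A$ is the adjacency matrix of a uniformly random graph on $V=\{1,\dots,n\}$, and $n$ is large. We call an event \emph{negligible} if its probability is $O(n^22^{-n})$.

A subgroup $\Lambda\leq\ZZ^n$ is \emph{invariant} if $A\Lambda\subseteq\Lambda$. Its \emph{support} is the set of vertices $v$ with $e_v\notin\Lambda$, and its \emph{density} is the proportion of the vectors of $\{0,1\}^n$ that lie in $\Lambda$. If $Q$ is orthogonal and $A'=Q^TAQ$ is integral, then
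\[\Lambda_Q=\{y\in\ZZ^n\colon\, Q^Ty\in\ZZ^n\}\]
is invariant, because $Q^TAy=A'Q^Ty$. Its support consists of the non-integral rows of $Q$. The study of cospectrality through the denominators of $Q$ comes from the work of Wang and Xu, see \cite{Wang}.

We will repeatedly use the following observation. If $\Lambda$ is invariant and $v$ is outside its support, then $\Lambda$ contains the neighbourhood vector $Ae_v$.

\subsection{Small support and large density}

For $S\subseteq V$, let $E_S$ be the group of all $y\in\ZZ^n$ for which $\sum_{v\in S}y_v$ is even. In particular, $E_\emptyset=\ZZ^n$.

\begin{lemma}\label{lem:sparse}
Fix $s$. Outside a negligible event, every invariant subgroup whose support $S$ has at most $s$ vertices is equal to $E_S$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be such a subgroup with $S\neq\emptyset$, and let $B=\Lambda\cap\{0,1\}^S$. Then $0\in B$, and no two members of $B$ differ in exactly one coordinate. So $|B|\leq2^{|S|-1}$, with equality only if $B$ is the set of vectors of even weight.

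The neighbourhoods in $S$ of all vertices outside $S$ lie in $B$. For given $S$ and $B$, this has probability $(|B|/2^{|S|})^{n-|S|}$. Each $S$ has a bounded number of subsets $B$. Hence the cases with $|S|\leq2$ have total probability $O(n^22^{-n})$. The cases with $|B|<2^{|S|-1}$ have total probability $O\left(n^s(\frac12-2^{-s})^{n-s}\right)$.

In the remaining case, $|S|\geq3$ and $e_u+e_v\in\Lambda$ for all distinct $u,v\in S$. Using a third vertex of $S$, we find $2e_u\in\Lambda$. Thus $E_S\subseteq\Lambda\neq\ZZ^n$, and $\Lambda=E_S$.
\end{proof}

The next proof is an inverse Littlewood-Offord argument with dissociated sets, in the style of \cite{TV}.

\begin{lemma}\label{lem:dense}
For every $0<\eta<1$ there is an integer $h$ such that, outside a negligible event, every invariant subgroup of density at least $\eta$ has index at most $h$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be such a subgroup, and let $a_v$ be the class of $e_v$ in $M=\ZZ^n/\Lambda$. Choose a maximal set $D\subseteq V$ such that the $2^{|D|}$ subset sums of $(a_v)_{v\in D}$ are distinct. Conditioning on the coordinates outside $D$ shows that $\eta\leq2^{-|D|}$. By maximality, every $a_v$ is a combination of the $a_u$, $u\in D$, with coefficients in $\{0,\pm1\}$. So the $a_v$ take at most $3^{|D|}$ values.

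Call a value \emph{frequent} if it is taken at least $t=\lceil16/\eta^2\rceil$ times. Let $a$ be frequent and of order $r\leq\infty$. Condition on all coordinates except $t$ of those with value $a$. Membership in $\Lambda$ then confines a binomial variable with parameters $(t,\frac12)$ to one residue class modulo $r$. This variable is unimodal and its atoms are at most $1/\sqrt t$, so $\eta\leq1/r+2/\sqrt t$. Hence $r\leq2/\eta$.

Let $H\leq M$ be generated by the frequent values. We have shown that there is an integer $c$, depending only on $\eta$, such that $|H|\leq c$ and $a_v\in H$ for all but at most $c$ vertices $v$.

The subgroup $\{y\in\ZZ^n\colon\,|H|y\in\Lambda\}$ is invariant, and its support has at most $c$ vertices. By Lemma~\ref{lem:sparse}, we may assume that it contains $2\ZZ^n$. Then $2|H|$ annihilates $M$. Since $M/H$ has at most $c$ generators, we get $|M|\leq c(2c)^c$.
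\end{proof}

\subsection{Eigenvalues over finite fields}

We need a union bound over all finite fields at once. The following lemma is a one-variable version of Nelson's extension \cite{Nelson} of the zero-pattern bound of \cite{RBG}. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:patterns}
Let $f_1,\dots,f_N\in\ZZ[x]$ have degree at most $n$ and norm at most $2^{n^2}$. As $\lambda$ runs through the elements of all finite fields, the set $\{i\colon\, f_i(\lambda)=0\}$ takes $O(N^2n^8)$ values.
\end{lemma}
\begin{proof}
Let $P$ be the set of irreducible factors in $\ZZ[x]$ of the nonzero $f_i$, up to sign and including prime numbers. Then $|P|\leq N(n^2+n)$, and by Mignotte's bound every member of $P$ has norm at most $2^{n^2+n}$. Let $\mathfrak m$ be the maximal ideal of the polynomials that vanish at $\lambda$. The set in the statement is determined by $\mathfrak m\cap P$. There are at most $|P|+1$ possibilities for $\mathfrak m\cap P$ with at most one element.

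Suppose that $\mathfrak m$ contains two given distinct members of $P$. Either one of them is a prime number, or $\mathfrak m$ contains their resultant, which is a nonzero integer of size $2^{O(n^3)}$. This leaves $O(n^3)$ possibilities for the characteristic $p$. One of the two members is nonzero modulo $p$, so there are at most $n$ possibilities for $\mathfrak m$ for each $p$. Summing over the $O(N^2n^4)$ pairs gives the bound.
\end{proof}

The minors to which we apply the lemma have order at most $n$, and in each of their rows the norms of the entries add up to at most $n+1$. So they have norm at most $(n+1)^n\leq2^{n^2}$. Put $\nu=\lceil4\sqrt n\,\rceil$.

\begin{lemma}\label{lem:nullity}
Outside a negligible event, $A_C-\lambda I$ has nullity less than $\nu$ for every $C\subseteq V$ and every element $\lambda$ of every finite field.
\end{lemma}
\begin{proof}
Suppose that the nullity is at least $\nu$. As the matrix is symmetric, there is a set $T\subseteq C$, of size equal to its rank, for which $A_T-\lambda I$ is nonsingular. Choose $U\subseteq C\setminus T$ with $|U|=\nu$.

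For distinct $u,v\in U$, the minor of $A-xI$ with rows $T\cup\{u\}$ and columns $T\cup\{v\}$ is, up to sign,
\[A_{uv}\det(A_T-xI)+f_{uv}(x),\]
where $f_{uv}$ depends only on the edges that meet $T$. This minor vanishes at $\lambda$. So $A_{uv}=0$ if and only if $f_{uv}(\lambda)=0$. By Lemma~\ref{lem:patterns}, the edges that meet $T$ leave only $n^{O(1)}$ possibilities for $A_U$. There are at most $3^n$ pairs $(T,U)$, so the probability is at most $3^nn^{O(1)}2^{-\binom\nu2}\leq2^{-6n}$.
\end{proof}

\subsection{Bounding the index}

\begin{prop}\label{prop:index}
For every $0<\varepsilon<1$ there is an integer $h$ such that, outside a negligible event, every invariant subgroup whose support has at most $(1-\varepsilon)n$ vertices has index at most $h$.
\end{prop}
\begin{proof}
Let $\eta=2^{-12/\varepsilon}$ and take $h$ from Lemma~\ref{lem:dense}. We discard the negligible events of Lemmas~\ref{lem:dense} and~\ref{lem:nullity}. Suppose that $\Lambda$ is a counterexample. If its index is infinite, replace it by $\Lambda+p\ZZ^n$ for a prime $p>h$. Then enlarge it until it is maximal among the invariant subgroups of index greater than $h$. Neither step increases the support. By Lemma~\ref{lem:dense}, the density of $\Lambda$ is less than $\eta$.

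The finite group $M=\ZZ^n/\Lambda$ is a $\ZZ[x]$-module, with $x$ acting as $A$. All its proper quotients have order at most $h$. Take a simple submodule, isomorphic to $\ZZ[x]/\mathfrak m$ say. If it has order at most $h$, then $|M|\leq h^2$. Otherwise, note that $M$ also has a quotient isomorphic to $\ZZ[x]/\mathfrak m$, because $M$ is the direct sum of its localisations. That quotient cannot be proper. We conclude that $|M|\leq h^2$ or $M$ is simple.

Let $K$ be a set of $k=\lceil\varepsilon n\rceil$ vertices outside the support, and put $C=V\setminus K$. For $v\in K$, let $z_v\in\{0,1\}^C$ be the neighbourhood of $v$ in $C$. Regard $\ZZ^C$ as a $\ZZ[x]$-module through $A_C$. Then $\Lambda_C=\Lambda\cap\ZZ^C$ is a submodule with quotient $M$. It contains every $z_v$, and it contains a proportion less than $\eta$ of $\{0,1\}^C$.

Fix $K$, and condition on a matrix $A_C$ that satisfies the nullity bound of Lemma~\ref{lem:nullity}. The vectors $z_v$ are still independent and uniform. Consider a simple module $\FF=\ZZ[x]/\mathfrak m$, and let $\lambda\in\FF$ be the class of $x$. The homomorphisms $\ZZ^C\to\FF$ are the maps $y\mapsto\theta^Ty$ with $\theta\in\FF^C$ and $A_C\theta=\lambda\theta$. So there are at most $|\FF|^\nu$ of them.

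\emph{Case 1: $|M|\leq h^2$.} There are boundedly many such modules up to isomorphism. By induction along a composition series, there are at most $|M|^\nu$ homomorphisms $\ZZ^C\to M$. So $A_C$ leaves $2^{o(n)}$ candidates for $\Lambda_C$. The probability that one of those with density less than $\eta$ contains all the $z_v$ is at most $2^{o(n)}\eta^k$.

\emph{Case 2: $M\cong\FF$ is simple.} Now $\Lambda_C=\{y\colon\,\theta^Ty=0\}$ for some $\theta$ as above. Let $W\leq\FF^C$ be spanned by the rows of $A_C-\lambda I$ and all the $z_v$. Then $W$ is orthogonal to $\theta$. Hence $B=W\cap\{0,1\}^C$ has density less than $\eta$ in $\{0,1\}^C$, and it contains every $z_v$. By the nullity bound, there is a set $K_1\subseteq K$ of size $\nu$ such that $W$ is already spanned by the rows of $A_C-\lambda I$ and the $z_v$ with $v\in K_1$.

Fix $K_1$ and condition on these $\nu$ vectors too. For each $z\in\{0,1\}^C$, form the matrix whose rows are those of $A_C-xI$, the $z_v$ with $v\in K_1$, and $z$. Together these matrices have at most $2^{3n+1}$ minors. Whether $z\in W$ is a comparison of ranks, so $B$ is determined by which of the minors vanish at $\lambda$. By Lemma~\ref{lem:patterns}, there are at most $2^{6n+o(n)}$ candidates for $B$. A candidate of density less than $\eta$ contains the other $z_v$ with probability at most $\eta^{k-\nu}$.

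There are at most $2^n$ choices for each of $K$ and $K_1$. So the two cases have total probability at most $2^{8n+o(n)}\eta^{k-\nu}\leq2^{-4n+o(n)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:switch}}

Take $h$ from Proposition~\ref{prop:index}. We discard the negligible events of that proposition and of Lemma~\ref{lem:sparse} for $s=h^3$. We also discard the following two negligible events.
\begin{enumerate}[(a)]
\item There are two GM$_4$ sets. Two given distinct $4$-sets impose two independent parity conditions on each vertex outside their union, so the probability is at most $n^84^{8-n}$.
\item There is a $4$-set in which every other vertex has $0$ or $2$ neighbours. The probability is at most $n^4(7/16)^{n-4}$.
\end{enumerate}

Let $Q$ and $\Gamma'$ be as in the theorem, and put $A'=Q^TAQ$. By Proposition~\ref{prop:index}, $\Lambda_Q$ has index $\ell\leq h$. So $\ell Q$ is integral, and each column of $Q$ has at most $h^2$ nonzero entries. If $e_u$ and $e_v$ lie in the same nonzero class modulo $\Lambda_Q$, then rows $u$ and $v$ of $Q$ have their non-integral entries in the same columns. Hence each nonzero class contains at most $h^2$ of the $e_v$. The support $S$ of $\Lambda_Q$ therefore has at most $h^3$ vertices, and $\Lambda_Q=E_S$ by Lemma~\ref{lem:sparse}. If $S$ were empty, then $Q$ would be a signed permutation matrix and $\Gamma'\cong\Gamma$. So $S\neq\emptyset$.

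The rows of $Q$ in $S$ are non-integral unit vectors in $\frac12\ZZ^n$, and they are congruent modulo $\ZZ^n$. So they have entries $\pm\frac12$ in the same four columns and are zero elsewhere. Each other row has a single nonzero entry, which by orthogonality lies outside those columns. Thus $|S|=4$ and, listing $S$ first,
\[Q=\begin{pmatrix}\frac12H&O\\O&I\end{pmatrix}P\]
for a Hadamard matrix $H$ of order four and a signed permutation matrix $P$.

Since $E_S$ is invariant, every vertex outside $S$ has an even number of neighbours in $S$. By (b), some vertex has four. So $H$ has no column $\pm(1,1,1,1)^T$, as this would give an entry $\pm2$ in $A'$. Any two columns of $H$ differ in two places, so their numbers of minus signs have the same parity. Up to sign there are only four vectors of each parity, so the parity is odd. After changing $P$, we may assume that $\frac12H=R=\frac12J-I$.

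The diagonal of $RA_SR$ is zero, since that of $A'$ is. Its entry at $u$ is half the number of edges in $S$ minus the degree of $u$ within $S$. Hence $S$ induces a regular subgraph and is a GM$_4$ set, the only one by (a). The nonnegative matrix $A'$ is conjugate under $P$ to the adjacency matrix of $\Gamma^S$. Taking absolute values of the entries gives $\Gamma'\cong\Gamma^S$. By \eqref{eq:unlabelled}, the discarded events contain $O(ng_{n-1})$ unlabelled graphs. This proves the first statement.

For the count, we include a short proof of the known lower bound. Eight of the $64$ labelled graphs on four vertices are regular. So a given $4$-set $S$ is a GM$_4$ set with probability $\frac18\cdot2^{4-n}=2^{1-n}$. Condition on this, and let $d_1,\dots,d_4$ be the degrees in $\Gamma$ of the vertices of $S$. Switching replaces $d_i$ by $\frac12\sum_jd_j-d_i$ and preserves all other degrees.

If $\Gamma^S\cong\Gamma$, then the largest and smallest $d_i$ add up to $\frac12\sum_jd_j$. So $d_1+d_2-d_3-d_4=0$ for some ordering of $S$. The left-hand side is a sum of $n-4$ independent terms, each equal to $2$, $-2$ or $0$ with probabilities $\frac18$, $\frac18$ and $\frac34$. It vanishes with probability $O(n^{-1/2})$.

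Using the estimate in (a) and inclusion-exclusion, some GM$_4$ set gives a mate with probability $(1+o(1))\binom n42^{1-n}$. By the first statement and \eqref{eq:unlabelled}, the number we are looking for is
\[(1+o(1))\binom n42^{1-n}g_n=\left(\tfrac1{24}+o(1)\right)n^3g_{n-1}.\tag*{\qed}\]

\section{Applications}\label{sec:appl}

\subsection{Sizes of cospectral classes}

Theorem~\ref{thm:main} lets us prescribe the exact number of graphs with a given spectrum.

\begin{corollary}\label{cor:sizes}
For every $t\geq2$ there is a spectrum that is shared by exactly $t$ non-isomorphic graphs. They can be taken connected and regular, with $(\log t)^{O(1)}$ vertices.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to a circuit that tests whether a number with $\lceil\log_2t\rceil$ binary digits is less than $t$.
\end{proof}

\subsection{Switching sets of unrestricted size}

For the classical methods, the size restriction in Theorem~\ref{thm:switch} can be dropped. We use the following description of them, see \cite[Section~4.1]{IS}. A GM- or WQH-switching has disjoint cells $C_1,\dots,C_t$, and vectors $y_i$ that are $\pm1$ on $C_i$ and zero elsewhere. For all $i$ and $j$,
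\begin{equation}\label{eq:equitable}
(y_j)_u(Ay_i)_u\text{ does not depend on }u\in C_j.
\end{equation}
The matrix $Q$ is block diagonal, with a block $\pm(I-2y_iy_i^T/|C_i|)$ on each $C_i$ and the identity elsewhere.

\begin{prop}\label{prop:large}
Theorem~\ref{thm:switch} remains true if we also allow
\begin{enumerate}[(i)]
\item all GM- and WQH-switchings, of any size, and
\item all orthogonal matrices $Q$ of level at most $n^{1/11}$.
\end{enumerate}
In particular, it covers design switching \cite{IS} of any size with $r-\lambda\leq n^{1/11}$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:switch} for $\varepsilon=\frac12$, it suffices to show that the existence of such a $Q$ with more than $n/2$ non-integral rows is negligible.

(i) Cells with at most two vertices give integral rows, so we ignore them. Let $t$ be the number of remaining cells. They cover more than $n/2$ vertices, and there are at most $(2t+1)^n$ choices for $(y_1,\dots,y_t)$. If $i\neq j$ and $|C_i|\leq|C_j|$, then \eqref{eq:equitable} holds with probability at most
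\[2^{1-|C_j|}\leq2^{-(|C_i|+|C_j|)/3}.\]
Different pairs of cells involve different edges, so all these conditions hold with probability at most $2^{-(t-1)n/6}$. The sum of $(2t+1)^n2^{-(t-1)n/6}$ over $t\geq100$ is negligible.

If $t<100$, then some cell has at least $n/200$ vertices. Split it into two nearly equal halves, and reveal all edges except those between the halves. The constant in \eqref{eq:equitable} for this cell with itself has at most $2n+1$ possible values. The vertices of one half attain a given value independently, each with probability $O(n^{-1/2})$. So the total probability is $199^nn^{-\Omega(n)}$.

(ii) Here we use the counting method of \cite{WZ,Zhao}. Let $Q$ have level $\ell$. Each column is a sum of at most $\ell^2$ vectors $\pm e_v/\ell$, so there are at most $(2n+1)^{\ell^2n}$ such matrices. Every row and column has at most $\ell^2$ nonzero entries, and more than $n/2$ columns are non-integral. Hence we can greedily choose $t\geq n/(2\ell^4)$ non-integral columns with disjoint supports.

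For two of them, $q$ and $q'$, changing one edge between their supports changes $q^TAq'$ by a non-integer. So $q^TAq'$ is an integer with probability at most $\frac12$, independently for different pairs. The total probability is at most $n(2n+1)^{n^{13/11}}2^{-\Omega(n^{14/11})}$.

Finally, the level of a design switching divides $r-\lambda$ by \cite[Theorem~1]{IS}.
\end{proof}

\section{Conclusion}

In the worst case, deciding whether a graph has a cospectral mate is at least as hard as circuit satisfiability. Among all graphs, the mates that switching can reach almost always come from a single set of four vertices. Table~\ref{tab:overview} summarises the results.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
Question & Answer & Reference\\
\hline\hline
Is a polynomial the characteristic polynomial of a graph? & NP-complete & Corollary~\ref{cor:hard}\\
Is a graph determined by its spectrum? & coNP-hard & Corollary~\ref{cor:hard}\\
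How many mates does a graph have? & \#P-hard & Corollary~\ref{cor:hard}\\
Which sizes do cospectral classes have? & all & Corollary~\ref{cor:sizes}\\
\hline
Graphs with a mate by a switching of size $\leq(1-\varepsilon)n$ & $\sim n^3g_{n-1}/24$ & Theorem~\ref{thm:switch}\\
Graphs with a mate by any GM- or WQH-switching & $\sim n^3g_{n-1}/24$ & Proposition~\ref{prop:large}
\end{tabular}
\caption{Results of this paper.}
\label{tab:overview}
\end{table}

We have not proved Haemers' conjecture. Our count needs $\varepsilon n$ integral rows, apart from the cases in Proposition~\ref{prop:large}, and removing this hypothesis would give a sharp form of the conjecture. We also do not know whether Corollary~\ref{cor:hard} holds for trees or for graphs of bounded degree.

\end{document}
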